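\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath,geometry,hyperref}

\newcommand{\CM}{\mathcal M}
\newcommand{\CR}{\mathcal R}
\newcommand{\CG}{\mathcal G}
\newcommand{\CA}{\mathcal A}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\sub}{\subseteq}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Sh}{\mathcal M^{Sh}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Ram}{Ram}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{claim}[thm]{Claim}
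\newtheorem{rem}[thm]{Remark}

\title{Additive reducts in all dimensions and semibounded sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\CM$ be an expansion of the group $\la\R^n;+\ra$ by sets definable in an o-minimal expansion of the real field. Neither the coordinates nor the scalar maps are assumed to be definable. We prove that either $\CM$ defines a real closed field or the complex field on a linear subquotient of a power of $\R^n$, or all of its definable sets are semibounded.

In the second case, once its externally definable subspaces are named, $\CM$ is generated by subspaces, half-spaces and bounded sets. As a corollary, exactly ten semialgebraic structures expand the complex vector space $\C$.
\end{abstract}

\maketitle

\section{Introduction}

The question behind this paper is which sets, together with addition, are enough to recover multiplication. It goes back to van den Dries' question about structures between the semilinear and the semialgebraic sets. On the line, Abu Saleh and Peterzil \cite{AP} completed the picture: exactly six structures lie between a real closed field and its underlying vector space, the two ends included. We answer the question for all the groups $\R^n$, and for all o-minimal sets. We begin with the terminology.

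Throughout, $\CR$ is an o-minimal expansion of the real field, and definability allows parameters. A set is \emph{semibounded} if it is definable from $<$, $+$, the real scalar maps and the bounded $\CR$-definable sets.

\begin{defn}
An \emph{additive relic} is a structure $\CM=\la V;+,\cdots\ra$, with $V=\R^n$, all of whose definable sets are $\CR$-definable. A \emph{section} of $\CM$ is a quotient $W=U/U'$, where $U'\sub U\sub V^k$ are $\CM$-definable linear subspaces. It is a \emph{field section} if one of the following holds.
\begin{enumerate}
\item $\dim W=1$, and $\CM$ defines a real closed field whose underlying ordered set is the line $W$.
\item $\dim W=2$, and $\CM$ defines a multiplication for which $\la W;+,\cdot\ra$ is a field. This field is linearly isomorphic to $\C$.
\end{enumerate}
\end{defn}

The universe of $\CM$ is $V$ and not $\R$. Thus $\CM$ need not define a line, an order or a topology, and its field sections have to be found. Our main result is:

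\begin{thm}\label{thm:main}
For every additive relic $\CM$, exactly one of the following holds.
\begin{enumerate}
\item $\CM$ has a field section.
\item Every $\CM$-definable set is semibounded.
\end{enumerate}
\end{thm}

Together with the structure theorem below, this yields the complex counterpart of the list in \cite{AP}. Let $\Lambda_\C$ be the family of complex scalar maps, and $\mathfrak B_{sa}$ the family of bounded semialgebraic subsets of powers of $\C$.

\begin{thm}\label{thm:ten}
Up to interdefinability, exactly ten semialgebraic structures expand $\la\C;+,\Lambda_\C\ra$. Four of them do not define the real line:
\begin{center}
$\mathcal C_{alg}:=\la\C;+,\cdot\ra$\hspace{1cm}
$\mathcal C_{bd}:=\la\C;+,\Lambda_\C,\mathfrak B_{sa}\ra$

\vspace{.15cm}
$\mathcal C^*_{lin}:=\la\C;+,\Lambda_\C,[0,1]\ra$

\vspace{.15cm}
$\mathcal C_{lin}:=\la\C;+,\Lambda_\C\ra$.
\end{center}
The others are obtained from $\mathcal C_{lin}$ by naming $\R$ and equipping it with one of the six structures of \cite[Theorem 1.2]{AP}.
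\end{thm}

\begin{rem}
\begin{enumerate}
\item If $\CM$ is semialgebraic, then a one-dimensional field section carries all semialgebraic sets, by \cite[Corollary 2.4]{Pet93}. So a semialgebraic $X\sub\R^n$ fails to be semibounded exactly when $\la\R^n;+,X\ra$ defines the multiplication of $\R$ or of $\C$ on a section.
\item Unlike \cite{AP}, we work only over $\R$. We do not classify the relics that have a field section. These include the additive covers studied in \cite{Lo}.
\end{enumerate}
\end{rem}

Several cases of Theorem \ref{thm:main} were known. For $n=1$ with $<$ definable, it is due to Marker, Peterzil and Pillay \cite{MPP}, Peterzil \cite{Pet92,Pet93} and Edmundo \cite{Ed}, and the order was removed in \cite{AP}. Marker and Pillay \cite{MP} treated the constructible expansions of $\la\C;+\ra$, and Marker \cite{Ma} the semialgebraic expansions of the field $\C$. For strongly minimal $\CM$, the theorem follows from \cite{HOP} when $n=1$, from Hasson and Kowalski \cite{HK} when $n=2$ (see also \cite{EHP}), and from Castle \cite{Ca2} when $n\ge3$. Each of these results assumes that the universe is one-dimensional, strongly minimal or already a field. Most of our work goes into producing subspaces without such an assumption, and for this we use:

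\begin{defn}
A subset of a section is \emph{external} if it is externally definable in $\CM$, that is, the trace of a set definable in an elementary extension. We write $\CM^\dagger$ for the expansion of $\CM$ by all external linear subspaces of the powers of $V$.
\end{defn}

\begin{thm}\label{thm:structure}
If $\CM$ has no field section, then $\CM^\dagger$ is generated by those of its definable sets which have one of the following forms:
\begin{enumerate}
\item a subspace;
\item an open half-space of a subspace;
\item $K+U$, with $K$ bounded and $U$ an $\CM^\dagger$-definable subspace.
\end{enumerate}
Moreover, $\CM^\dagger$ is interdefinable with $\CM$, unless $\CM$ defines, in some section, a convex set of dimension at least $2$ together with a lexicographic order on it.
\end{thm}

The exception does occur, and it has no analogue on the line (Section \ref{sec:lex}). Along the way we show that a stable section with no nontrivial proper definable subspace is strongly minimal, and is either 1-based or the complex field (Theorem \ref{thm:stable}).

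Two of our tools are adapted from earlier work. In the stable case, the algebra of Jacobians and the detection of frontier points by counting come from \cite{HK,EHP,Ca1,CHY}. In the unstable case we use a version of the $\mu$-stabilizers of \cite{PSte,PS4}, for a topology that may see only a proper subspace of $V$.

\section{Stable sets and arcs}

In this section $\CM$ is any additive relic and $W$ is a section, with a fixed Euclidean norm.

\subsection{The setting}
Products, definable subspaces and quotients of sections are again sections. Every $\CR$-definable subgroup of $W$ is a subspace. A nonzero section is \emph{simple} if it has no nontrivial proper definable subspace. We write $\dim$ for o-minimal dimension and $\Fr(X)=\overline X\setminus X$.

Fix a monster model $\CR^*\succ\CR$, with corresponding $\CM^*\succ\CM$, and write $X^*$ for the extension of $X$. The word \emph{definable} refers to $\CM$, and \emph{$*$-definable} refers to $\CM^*$. All real points are named, $A$ is a small parameter set, and $\tp$ and $\acl$ are computed in $\CM^*$. Statements about definable families that are expressible in $\CR$ pass between $\CR$ and $\CR^*$. We call this \emph{transfer}.

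A subset of $W^*$ is \emph{short} if finitely many balls of radius $1$ cover it. For $X\sub W$, the set $X^*$ is short exactly when $X$ is bounded. A short set contains no coset $a+L$ of a nonzero real subspace $L\sub W$.

Let $\Sh$ be the expansion of $\CM$ by all external sets. Pointwise limits of members of a definable family are external.

\begin{fact}\label{fact:ext}
\begin{enumerate}
\item \cite{MS} External sets are $\CR$-definable. Thus $\Sh$ is an additive relic.
\item \cite{Sh} Every set definable, or externally definable, in $\Sh$ is external.
\item \cite[Section 1]{CS} If $Y$ is external, then there is a $*$-definable $Z$ with $Y\sub Z\sub Y^*$.
\end{enumerate}
\end{fact}

Part (3) is the existence of honest definitions. In the form given in \cite{CS}, a single definable family contains, for each finite $Y_0\sub Y$, a set between $Y_0$ and $Y$. Our form follows by (1) and saturation.

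\begin{fact}[{\cite[Fact 1.6]{Ed}}]\label{fact:pole}
Call a bijection between a bounded and an unbounded interval a \emph{pole}. An o-minimal expansion of $\la\R;<,+\ra$ defines a pole if and only if it defines a real closed field on the ordered set $\R$. No pole is semibounded.
\end{fact}

\subsection{Stable sets}
A set $X$ is \emph{stable} if no formula $\varphi(x,y)$, with $x$ ranging over $X$, has the order property. Since $\CM$ has NIP, this is equivalent to stability of the induced structure. Stable sets are stably embedded, and are preserved by products, images and finite covers (see \cite{OP}). We will use the following observation twice.

\begin{itemize}
\item[$(*)$] Let $J\sub W$ be a connected $C^1$ curve and $H$ the span of $J-J$. Then the sum of $\dim H$ copies of $J$ has interior in a coset of $H$, because the tangent vectors of $J$ span $H$.
\end{itemize}

\begin{lem}\label{lem:st}
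\begin{enumerate}
\item A stable set meets each line in a finite or cofinite subset.
\item There is a definable stable subspace $W^{st}\sub W$ such that every stable definable subset of $W$ lies in finitely many cosets of $W^{st}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Otherwise the line has a point with an interval of $X$ on one side and an interval of the complement on the other. Then $x\in X\wedge x+y\in X$ has the order property.

(2) Choose a stable $X$ and a subspace $H$ such that $X\cap H$ has interior in $H$, with $\dim H$ maximal. Suppose a stable $Y$ meets infinitely many cosets of $H$. Then it contains a curve lying in no coset, and by $(*)$ a translate of $X+Y+\dots+Y$ contradicts maximality.

Let $X_1$ be the union of the finitely many cosets of $H$ in which $X$ has interior. By (1), for each $u\in W$ the set $N_u=\{h\in H:u+h\in X\triangle X_1\}$ is nowhere dense in $H$. Put $e=\dim W$. Counting dimensions, we find $h_1,\dots,h_{2e+1}\in H$ such that each $N_u$ contains at most $e$ of them. Then $u\in X_1$ if and only if $u+h_j\in X$ for most $j$. So $X_1$ is definable, and hence so is its stabilizer $H$. Finally, $H\sub X-X$ is stable.
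\end{proof}

\subsection{Arcs}
An \emph{arc} is a definable set $\gamma([0,1])\sub W$, where $\gamma$ is an $\CR$-definable $C^1$ embedding, such that the order induced by $\gamma$ is definable.

\begin{fact}[\cite{HO}]\label{fact:HO}
Let $X$ be an unstable definable set, all of whose infinite definable subsets have dimension $\dim X$. Then $\dim X=1$, and some infinite definable $Y\sub X$ carries a definable linear quasi-order $\preceq$ with finite classes.
\end{fact}

\begin{lem}\label{lem:arc}
Every infinite definable $X\sub W$ contains an arc or an infinite stable definable set.
\end{lem}

\begin{proof}
Pass to an infinite definable subset of least dimension. If it is unstable, take $Y$ and $\preceq$ as in Fact \ref{fact:HO}. By monotonicity, $Y$ contains a curve $\gamma$ that is increasing for $\preceq$. The function $y\mapsto\sup\{t:\gamma(t)\preceq y\}$ is a finite trivial covering over all but finitely many values. So we may replace $Y$ by a small $\preceq$-interval and assume that it is a disjoint union of $\preceq$-increasing $C^1$ curves $J_1,\dots,J_m$. These are arbitrarily small curves around fixed distinct points $c_1,\dots,c_m$. We may also assume that the span $H$ of $J_i-J_i$ does not change as they shrink, for each $i$.

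After renumbering, some linear functional $\ell$ has $\ell(c_1)>\ell(c_i)$ for all $i>1$. Take $H$ for $i=1$. Let $Y'$ and $J'$ be the sums of $\dim H$ copies of $Y$ and of $J_1$, and let $z$ be an interior point of $J'$, as in $(*)$. When the curves are small enough, comparing values of $\ell$ gives
\[
N:=(Y'-z)\cap(z-Y')=(J'-z)\cap(z-J').
\]
So $N$ is a small definable neighborhood of $0$ in $H$, and $Y\cap(c_1+N)$ is a definable neighborhood of $c_1$ in $J_1$. A suitable $\preceq$-interval in it is an arc.
\end{proof}

Let $B=B(W)$ be the span of the sets $I-I$, for $I$ an arc in $W$. It need not be definable. Choose arcs $I_1,\dots,I_k$, each with $0$ as an interior point, whose tangent vectors at $0$ form a basis of $B$. If they are small enough, the following hold.

\begin{enumerate}
\item[(B1)] Addition identifies $I_1\times\dots\times I_k$ with a compact neighborhood $\Omega$ of $0$ in $B$. Its sub-boxes form a definable basis at $0$. In particular, between a compact subset of $B$ and any open subset of $B$ containing it there is a compact definable set.
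\item[(B2)] The $3^k-1$ definable sets $P_\sigma\sub\Omega\setminus\{0\}$, given by the sign patterns $\sigma$ of the coordinates, each lie in an open half-space of $B$ with $0$ on its boundary.
\item[(B3)] Each $I_i$ embeds definably, preserving order, in each of its subarcs. Indeed, send $x$ to the $i$-th coordinate of $x_0+x/m$, where $x_0$ is interior to the subarc and $m$ is a large integer.
\end{enumerate}

If $B=0$, then $\Omega=\{0\}$.

\begin{lem}\label{lem:box}
\begin{enumerate}
\item A $*$-definable subset of $W^*$ which meets each coset of $B^*$, and each coset of $(W^{st})^*$, in a finite set is finite.
\item If $s\in(W^{st})^*$, $\omega\in\Omega^*$ and $s\in\acl(A\omega)$, then $s\in\acl(A)$.
\item Given a definable family of nonempty bounded sets $Z$, each lying in a coset of $B$, one can choose definably a point $c(Z)$ in the closed convex hull of $Z$ which depends only on the set $Z$.
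\end{enumerate}
\end{lem}

\begin{proof}
(1) This follows from Lemmas \ref{lem:st} and \ref{lem:arc} by transfer.

(2) Treating one coordinate at a time, assume $\omega\in I_i^*$. If $s\notin\acl(A)$, there is a one-dimensional $*$-definable relation between $I_i^*$ and an infinite stable set, with finite fibers over $I_i^*$. All but finitely many of its other fibers are finite too. So an infinite subset of the linear order $I_i^*$ is stable, which is absurd.

(3) By (B1), closures and frontiers within cosets of $B$ are uniformly definable. Replace $Z$ by its closure, and run through the patterns $\sigma$. At each step form
\[
Z'=\{z\in Z:(z+P_\sigma)\cap Z=\emptyset\},
\]
which is nonempty by (B2) and compactness of $Z$. If $Z'$ is closed, replace $Z$ by $Z'$ and go on to the next pattern. Otherwise replace $Z$ by $\overline{\Fr(Z')}$, which has smaller dimension, and start again. After boundedly many steps we reach a nonempty compact set in which no two points differ by an element of $\Omega\setminus\{0\}$. This set is finite, of bounded size. Let $c(Z)$ be its barycenter.
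\end{proof}

\section{Simple stable sections}

The goal of this section is:

\begin{thm}\label{thm:stable}
A simple stable section $S$ is strongly minimal. It is either 1-based or a two-dimensional field section.
\end{thm}

In a 1-based group, every definable set is a Boolean combination of cosets of $\acl^{eq}(\emptyset)$-definable subgroups, and conversely \cite{HP}. So if $S$ is 1-based, it is strongly minimal. We assume for the rest of the section that $S$ is not 1-based, and work in its induced structure.

\subsection{Rank and dimension}
O-minimal dimension bounds \th-rank, and \th-forking is forking in a stable theory \cite{On}. So $S$ has finite $U$-rank, say $r$. We write $\rk$ for $U$-rank. Since $S$ is divisible, each $S^m$ has a unique generic type.

Fix an infinite definable $X\sub S$ of least dimension $d$. A $k$-inconsistent definable family of subsets of $X$ has only finitely many members of dimension $d$, so $\rk X=1$.

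\begin{lem}\label{lem:sum}
If $e_1,\dots,e_r\in S^*$ are independent and non-algebraic over $A$, then their sum is generic over $A$.
\end{lem}

\begin{proof}
This is the usual indecomposability argument. If $a,b$ are independent over $A$ and $b$ is non-algebraic, then $\rk(a+b/A)\ge\rk(a/A)$. In case of equality, $a+b$ is independent of $b$, so the strong type of $a$ has an infinite stabilizer. By simplicity the stabilizer is $S^*$, and $a$ is generic.
\end{proof}

In particular, $S$ is a finite sum of copies of $X$. A one-dimensional stable structure definable in $\CR$ is 1-based \cite[Theorem 1]{HOP}, so $d\ge2$. Moreover,
\[
\dim Y=d\cdot\rk Y\quad\text{for every definable }Y\sub S^m.
\]
For subsets of $X^m$ this follows by induction on $m$, and in general by additivity of rank and dimension. Hence $\dim(a/A)\le d\cdot\rk(a/A)$. As in \cite{Ca1}, call $a$ \emph{coherent over $A$} if equality holds. By additivity, if $a$ is coherent over $A$ and $b\in\acl(Aa)$, then $b$ is coherent over $A$ and $a$ is coherent over $Ab$. We say \emph{generic} for maximal rank and \emph{$\CR$-generic} for maximal dimension.

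There is a type $q=\tp(s,v)$ in $S\times S$, over the reals, with trivial stabilizer, such that $s$ is generic and $v\in\acl(s)$. To see this, suppose first that $r\ge2$. Take independent generic $x_1,\dots,x_r\in X^*$, and put $s=\sum x_i$ and $v=x_1$. A nontrivial stabilizer would have rank $r$. Then $q$ would be generic in a coset, and $\rk(v)$ would be $0$ or $r$ rather than $1$.

If $r=1$, then $S$ is strongly minimal and not locally modular, so it has a non-affine plane curve \cite[Theorem 7.2]{CH}. Such a curve meets all but finitely many of its translates in a finite set. By transfer, some real curve has this property, and we let $q$ be one of its generic types.

Fix a definable $G\sub S\times S$, with finite fibers over the first coordinate, such that $(s,v)\in G^*$ is equivalent to $(s,v)\models q$ for generic $s$. Triviality of the stabilizer gives:

\begin{itemize}
\item[$(**)$] If $0\ne u\in\acl(A)$, $s$ is generic over $A$, and $(s,v),(s+u,v')\in G^*$, then $v'-v\notin\acl(A)$.
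\end{itemize}

The next statement is a strong form, for our groups, of the closure detection theorems of \cite{Ca1,CHY}. It is proved in the Appendix.

\begin{prop}\label{prop:fr}
For every nonempty definable $D\sub S^m$, the set $\Fr(D)$ lies in a definable set of smaller rank than $D$. In particular, if $\Fr(D)\neq\emptyset$ then $\dim\Fr(D)\le\dim D-d$.
\end{prop}

\subsection{A complex structure}
Let $\CG$ be the set of $C^2$ maps from an open ball in $S$ to $S$ whose graph lies in a definable set with finite fibers over the first coordinate. Up to shrinking domains, $\CG$ is closed under translations, sums, rational multiples and composition. So the derivatives $dg(x)$, for $g\in\CG$, form a $\mathbb Q$-algebra, which is dense in its real span $\CA$. Write $\Ram(f)$ for the set of points at which $f$ is not locally injective.

\begin{lem}\label{lem:ram}
If $f\in\CG$ and $\det df\ne0$ on a dense set, then $\Ram(f)$ has codimension at least $d$.
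\end{lem}

\begin{proof}
Let $F$ witness that $f\in\CG$. Obtain $F'$ from $F$ by deleting the infinite fibers over the second coordinate. These lie over a set of dimension less than $\dim S$, so $F'$ contains a dense subset of the graph of $f$. Put
\[
D=\{(s,s',v):s\ne s',\ (s,v),(s',v)\in F'\}.
\]
Both $F'$ and $D$ have rank at most $r$. If $s\in\Ram(f)$, then either $s$ is in the closure of the projection of $\Fr(F')$, or $(s,s,f(s))\in\Fr(D)$. Now apply Proposition \ref{prop:fr}.
\end{proof}

\begin{prop}\label{prop:hol}
We have $d=2$, and $S$ has a complex vector space structure for which all members of $\CG$ are holomorphic.
\end{prop}

\begin{proof}
Let $T$ be a maximal proper $\CA$-submodule of $S$, and $E=S/T$. By Wedderburn's theorem, $\CA$ acts on $E$ as $\operatorname{End}_\D(E)$, where $\D$ is $\R$, $\C$ or $\mathbb H$. The derivatives of any $g\in\CG$ preserve $T$. So $g$ induces a map $\bar g$ on an open subset of $E$, with $\D$-linear derivatives.

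\begin{claim}
Some $\bar g$ is not affine, and $\D\ne\mathbb H$.
\end{claim}

Let $g\in\CG$ be a branch of $G$, let $u\ne0$ be real and small, and let $s_1,\dots,s_r$ be independent $\CR$-generic points near the center of the domain of $g$. By $(**)$ and Lemma \ref{lem:sum}, the element $\sum_j(g(s_j+u)-g(s_j))$ is generic. By coherence it is $\CR$-generic. If $\bar g$ were affine, it would lie in a real coset of $T^*$, which is impossible.

The second derivative $\beta$ of $\bar g$ is symmetric and $\D$-linear in each variable. For $\D=\mathbb H$, computing $\beta(ix,jy)$ in two ways gives $ij\beta=ji\beta$, so $\beta=0$. This proves the claim.

\begin{claim}
$\D=\C$ and $d=2$.
\end{claim}

Keep $g$, and choose $x_0,x_1$ with $N=d\bar g(x_1)-d\bar g(x_0)\ne0$. Putting $N$ in diagonal form by row and column operations, we find $M\in\operatorname{End}_\D(E)$ with
\[
\det M\cdot\det(M+N)<0\ \text{ if }\D=\R,\qquad
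{\det}_\C M=0\ne{\det}_\C(M+N)\ \text{ if }\D=\C.
\]
Choose $\alpha\in\CA$ inducing $M-d\bar g(x_0)$. For $h\in\CG$ with $h(0)=0$, the maps $x\mapsto mh(x/m)$ converge to $dh(0)$ in $C^1$ on bounded sets. So, on a ball containing $x_0$ and $x_1$, we can approximate $g+\alpha$ in $C^1$ by some $f\in\CG$. By o-minimality, only finitely many numbers are eigenvalues of $df$ on an open set. After adding a small rational multiple of the identity, we therefore have $\det df\ne0$ on a dense set.

If $\D=\R$, then $\det d\bar f$ takes both signs. The closures of the two regions where it has a given sign meet in codimension $1$, and $\bar f$ is not locally injective at the common points. If $\D=\C$, then $\bar f$ is holomorphic, and its Jacobian has a zero by Hurwitz's theorem. So $\Ram(\bar f)$ has real codimension $2$.

Next, every $x$ lying over $\Ram(\bar f)$ is in $\Ram(f)$. If $df(x)$ is invertible on $T$, this follows from the implicit function theorem. Since $\Ram(f)$ is closed, it also holds for limits of such points. For any other $x$, the restriction of $f$ to $x+T$ has a singular derivative everywhere near $x$, so it is not locally injective. As $d\ge2$, Lemma \ref{lem:ram} now proves the claim.

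\smallskip
It remains to show that $T=0$. Take $\CR$-independent realizations $x_1,\dots,x_r$ of one $\CR$-generic type of $X$. Their sum is $\CR$-generic, so the tangent planes of $X$ at the $x_i$ span $S^*$. As these points have the same type, none of the planes lies in $T^*$. By transfer, we may take real points with these properties, near which the sum map $X^r\to S$ is a $C^2$ diffeomorphism with finite global fibers.

The components of the local inverse belong to $\CG$. Their derivatives induce $r$ nonzero orthogonal $\C$-linear idempotents on $E$. Hence $\dim E\ge2r=\dim S$.
\end{proof}

\subsection{The field}

\begin{lem}\label{lem:cover}
Let $F\sub S\times S^m$ be definable, with finite fibers over $S$. Outside a closed $\CR$-definable subset of $S$ of real codimension at least $2$, the set $F$ is locally a disjoint union of graphs of holomorphic maps.
\end{lem}

\begin{proof}
Let $l$ be the size of the generic fiber. Let $F'$ be the set of tuples $(s,v_1,\dots,v_l)$ such that the $v_i$ list the fiber over $s$ without repetition. By Proposition \ref{prop:fr}, there is a closed $Z$ of codimension at least $2$, outside of which the fibers have size $l$ and there are no frontier points of $F'$.

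By cell decomposition and Proposition \ref{prop:hol}, the conclusion holds outside a closed set $\Sigma$ of codimension at least $1$. Enlarging $Z$, we may assume that $\Sigma\setminus Z$ is a $C^1$ hypersurface. We may also assume that, locally on each side of it, each coordinate of each branch extends continuously to $\Sigma$ with values in the Riemann sphere, and is either always or never $\infty$ there.

It cannot always be $\infty$, by Rad\'o's theorem applied to its reciprocal, extended by zero. So the limits from either side are finite, and by the choice of $Z$ they list the fiber. The branches therefore glue to continuous maps, which are holomorphic by Morera's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
Put $C=G$ if $r=1$, and $C=X$ if $r\ge2$. In either case $C$ has rank $1$ and is not a Boolean combination of cosets of definable subgroups. We claim that $C$ is a smooth complex curve near all but finitely many of its points. For $r=1$ this is Lemma \ref{lem:cover}.

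If $r\ge2$ and the claim fails, choose a non-real bad point $x_1\in X^*$, and $\CR$-generic points $x_2,\dots,x_r\in X^*$, independent over $x_1$. Then $s=\sum x_i$ is generic and interalgebraic with $\bar x$, so $\dim(s)\ge2r-1$. Apply Lemma \ref{lem:cover} to the inverse of the sum map, with its infinite fibers removed. Since $s$ avoids all real sets of codimension $2$, the set $X^r$ is a complex manifold near $\bar x$. Its projection to the last $r-1$ factors has a smooth section through $\bar x$, so it is a submersion there. Thus the fiber $X$ is a complex curve near $x_1$, a contradiction.

By Proposition \ref{prop:fr}, $\Fr(C)$ is finite. By the Remmert--Stein theorem, $C$ agrees up to a finite set with a closed analytic curve. A closed $\CR$-definable analytic subset of $\C^m$ is algebraic \cite{PS3}. So $\mathcal S=\la S;+,C\ra$ is definable in the field $\C$, and it is not 1-based. It is almost strongly minimal, by the proof of Lemma \ref{lem:sum}.

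By Castle's theorem \cite{Ca1}, a strongly minimal structure interpretable in $\C$ which is not locally modular interprets a field $\mathbb F$ definably isomorphic to $\C$. So $\mathcal S$ interprets such a field, and induces the pure field structure on it. The rest is standard (see \cite{Po}). The generic type of $S$ is not foreign to $\mathbb F$, so a nontrivial quotient of $S$ is $\mathbb F$-internal. By simplicity this quotient is $S$, which is therefore definably isomorphic to an algebraic group over $\mathbb F$. Being commutative and torsion-free, this group is $\mathbb F^k$, and $k=1$ by simplicity. So $S$ is a field section, $r=1$, and $S$ is strongly minimal.
\end{proof}

\section{Structures without field sections}

Here we prove Theorem \ref{thm:structure}. The main step is Proposition \ref{prop:stab}, which says that every type that is not short has a nonzero stabilizer. In the first two subsections $\CM$ is still arbitrary.

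\subsection{Stabilizers}
Call $a\in W^*$ \emph{short over $A$} if it lies in a short $A$-definable set. By compactness, every $A$-definable set that is not short has a point that is not short over $A$. Let $\mu$ be the group of infinitesimal elements of $B^*$. For $p=\tp(a/A)$ define two sets of \emph{real} vectors:
\[
\Stab(p)=\{u\in W:a+u\models p\},\qquad
\Stab^\mu(p)=\{u\in W:\exists\epsilon\in\mu\ \ a+u+\epsilon\models p\}.
\]

\begin{lem}\label{lem:mu}
Both are external subspaces. If $a$ is not short over $A$, and $a$ is algebraic over $A$ together with its coset modulo $W^{st}$, then $\Stab^\mu(p)\ne0$.
\end{lem}

\begin{proof}
For $X\in p$, the sets $\{u\in W:a+u\in X\}$ and $\{u\in W:a+u\in X+\mu\}$ are external, by (B1) and Fact \ref{fact:ext}(2). As $X$ varies, the intersection of the stabilizers of the former is $\Stab(p)$. By saturation, that of the latter is $\Stab^\mu(p)$. These stabilizers are external subspaces, so finitely many of them suffice.

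Choose compact definable sets $K,K_0\sub B$ such that $0\notin K$, $K$ contains $\{x\in B:1\le|x|\le3\}$, and $K_0$ lies between the closed balls of radii $1$ and $3$ in $B$. If every $X\in p$ meets $a+K^*$, then some $a+x$ with $x\in K^*$ realizes $p$. The standard part of $x$ is then a nonzero element of $\Stab^\mu(p)$.

Otherwise there is $X\in p$ with $X\cap(X+K^*)=\emptyset$, and we may assume that $X$ meets each coset of $(W^{st})^*$ in a finite set. We show that $X$ is short, contrary to assumption. On $X$, the relation $x-y\in K_0^*$ is an equivalence relation whose classes have diameter at most $1$. Within a coset of $B^*$, each class is a union of definably connected components of $X$, so each coset contains finitely many classes. Let $C$ be the set of points $c(Z)$ given by Lemma \ref{lem:box}(3), as $Z$ ranges over the classes. It meets each coset of $B^*$ in a finite set.

Suppose $c,c+s\in C$, with $s\in(W^{st})^*$. Then $c+s+\omega\in X$ for some $\omega$ in a real translate of $\Omega^*$, so $s\in\acl(Ac\,\omega)$. By Lemma \ref{lem:box}(2), $s\in\acl(Ac)$. Thus $C$ meets each coset of $(W^{st})^*$ in a finite set. By Lemma \ref{lem:box}(1), $C$ is finite, so $X$ is short.
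\end{proof}

\subsection{Minimal external subspaces}

\begin{lem}\label{lem:min}
Let $L\sub W$ be a minimal nonzero external subspace. Then one of the following holds.
\begin{enumerate}
\item[(a)] $L$ is definable, and every subset of $L^*$ definable in $(\Sh)^*$ is short or has short complement in $L^*$.
\item[(b)] $L=\R w$ is a line, the segment $[0,1]w$ is definable, and $[0,T]w$ is $*$-definable for some infinite $T$.
\end{enumerate}
\end{lem}

\begin{proof}
The space $L$ is a simple section of $\Sh$. Suppose first that the dichotomy in (a) holds. Take a $*$-definable $Z$ with $L\sub Z\sub L^*$. It is not short, so $Z-Z=L^*$. By transfer $L$ is definable, and (a) holds. By Theorem \ref{thm:stable}, this covers the case that $L$ is stable in $\Sh$.

Next suppose that $L$ is unstable in $\Sh$ and $\dim L\ge2$. We prove the dichotomy, working in $\Sh$. Here $L^{st}=0$ and $B=B(L)\ne0$. Let $Y\sub L^*$ be $A$-definable, and let $\partial Y$ be the union of the boundaries of $Y$ within the cosets of $B^*$. This set is $A$-definable, and it meets each coset in dimension less than $\dim B$.

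If some $a\in\partial Y$ were not short over $A$, then Lemma \ref{lem:mu} and minimality would give $\Stab^\mu(\tp(a/A))=L$. The standard part of $(\partial Y-a)\cap B^*$ would then be all of $B$. But standard parts do not raise dimension \cite{vdD}. Hence $\partial Y$ is short, for every $Y$.

Consequently, if $a$ is not short over $A$, then no segment $a+[0,1]w$ with $w\in B$ meets the boundary of an $A$-definable set. So $\Stab(\tp(a/A))$ contains $B$, and therefore equals $L$. It follows that every definable $Y\sub L^*$ which is not short contains a coset $a+L$.

Fix $0\ne w\in B$. For a definable $Y\sub L$, the set
\[
Y_+=\{x:x+tw\in Y\text{ for all large }t\}
\]
is external and invariant under $\R w$, so it is $\emptyset$ or $L$. By transfer, the same holds for $Y\sub L^*$. Passing to the complement if needed, assume $Y_+=\emptyset$. Then $Y$ misses every line in direction $w$ that misses $\partial Y$. That is, $Y\sub\partial Y+\R^*w$. As $\dim L\ge2$, this set contains no coset $a+L$, so $Y$ is short.

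Finally, suppose that $\dim L=1$ and that the dichotomy fails for $Y$. Then there are two infinitely long intervals, one inside $Y$ and one outside it, at finite distance from each other. So some translate of $Y$ has a trace on $L$ which is unbounded and has unbounded complement. By \cite[Lemma 2.3]{AP}, a ray $\R_{\ge0}w$ is external. Take a $*$-definable $Z$ between this ray and its extension. By transfer, the ray has an infinite definable subset. By Lemmas \ref{lem:st}(1) and \ref{lem:arc}, it contains an arc. So, after rescaling $w$, the segment $[0,1]w$ is definable. The set $Z'=Z+([0,1]w)^*$ contains $[0,T]w$ for some infinite $T$, and $Z'\cap(Tw-Z')=[0,T]w$.
\end{proof}

\subsection{Absence of poles}
From now until Section \ref{sec:lex}, we assume that $\CM$ has no field section.

\begin{lem}\label{lem:pole}
Let $L\sub W$ be a minimal nonzero external subspace, and let $Y\sub L^*\times\Omega^*$ be $*$-definable. If all fibers of $Y$ over $\Omega^*$ are short, then the projection $P$ of $Y$ to $L^*$ is short.
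\end{lem}

\begin{proof}
Eliminating one coordinate at a time, we may replace $\Omega$ by a single arc $I=I_i$. By saturation, each fiber $Y_t$ is covered by a fixed number $N$ of unit balls. Suppose that $P$ is not short.

Assume case (a) of Lemma \ref{lem:min}. By definable choice in $\CR^*$, there are functions $y_1,\dots,y_N$ such that each nonempty $Y_t$ contains the points $y_j(t)$ and lies within distance $2$ of them. On some closed subarc $J$, the fibers are nonempty, all the $y_j$ are continuous, and one of them has an image of infinite diameter. Then $\bigcup_{t\in J}Y_t$ is $*$-definable and not short, yet it is bounded in $\CR^*$. This contradicts (a).

Assume case (b). After translating and decreasing $T$, we have $P\supseteq[0,T]w$, and this segment has a $*$-definable order. The left endpoints of the components of $Y_t\cap[0,T]w$ are given by finitely many $*$-definable partial functions of $t$. One of them is continuous and strictly monotone on a closed subarc, with an infinitely long image. Reversing $I$ if needed and translating, we get a $*$-definable increasing homeomorphism from a subarc onto some $[0,T']w$, with $T'$ infinite.

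This map belongs to a definable family of maps $f$ from closed subarcs of $I$ into $W$. We can require, by a first-order condition, that $f$ sends the initial point to $0$ and is locally an order isomorphism onto a translate of a subsegment of $[0,1]w$. By connectedness, each real member $f$ is then an increasing homeomorphism onto a segment $[0,T_f]w$. By transfer, the $T_f$ are unbounded. The union of the images is a ray, so $L$ and its order are definable.

Identify $L$ with $\R$. By (B3), $I$ embeds definably in the domain of one fixed $f$, and hence in an interval $[0,c]$ of $L$. Composing this embedding with the maps $f^{-1}$ gives a definable family of continuous, strictly increasing maps $g_f:[0,T_f]\to[0,c]$. The function
\[
\delta(t)=\sup_{T_f\ge t+1}\ \min_{0\le y\le t}\big(g_f(y+1)-g_f(y)\big)
\]
is definable, and $0<\delta(t)\le c/t$ for $t>0$. On some ray it is therefore a pole. By Fact \ref{fact:pole}, $L$ is a field section, a contradiction.
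\end{proof}

\begin{prop}\label{prop:stab}
If $a\in W^*$ is not short over $A$, then $\Stab(\tp(a/A))\ne0$.
\end{prop}

\begin{proof}
Put $p=\tp(a/A)$. By Theorem \ref{thm:stable}, all composition factors of $W^{st}$ are 1-based. Analysability preserves 1-basedness \cite{Wa}, so $W^{st}$ is 1-based.

Suppose first that $a$ is not algebraic over $A$ and its coset modulo $W^{st}$. Take a model that contains $A$ and a point $a_0$ of this coset, but not $a$. By \cite{HP}, the type of $a-a_0$ over this model is generic in a coset of a nonzero subspace defined over the reals. The real points of that subspace lie in $\Stab(p)$.

Otherwise, by Lemma \ref{lem:mu}, $\Stab^\mu(p)$ contains a minimal nonzero external subspace $L$. Fix $0\ne w\in L$ and a $*$-definable $Z$ with $L\sub Z\sub L^*$. Given $X\in p$, consider
\[
Y=\{(u,\omega)\in Z\times\Omega^*:a+u+\omega\in X,\ a+u+\omega+w\notin X\}.
\]
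Each fiber over $\Omega^*$ lies in a set $Y'\setminus(Y'-w)$, with $Y'\sub L^*$ definable in $(\Sh)^*$. Such a set is short, by Lemma \ref{lem:min}(a) or, when $L$ is a line, by o-minimality. By Lemma \ref{lem:pole}, some real $u\in L$ is not in the projection of $Y$.

Choose $\epsilon\in\mu$ such that $a'=a+u+\epsilon$ realizes $p$. Since $(u,\epsilon)\notin Y$, we have $a'+w\in X$, and hence $a+w\in X$. As $X$ was arbitrary, $w\in\Stab(p)$.
\end{proof}

\subsection{External field sections}
For a line $L$ with a definable segment, and a $*$-definable set $Z$, let $Z^\circ$ be the union of the interiors of $Z$ within the cosets of $L^*$. Let $\partial Z^\circ$ be the set of endpoints of the resulting intervals. Both sets are $*$-definable. If $Z^\circ\ne\emptyset$, then $\dim\partial Z^\circ<\dim Z$.

Note that if $Z\in p=\tp(a/A)$ and $L\sub\Stab(p)$, then $a\in Z^\circ$. Indeed, all but finitely many points of $a+L$ lie in $Z^\circ$, and they all realize $p$.

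\begin{prop}\label{prop:descent}
The structure $\Sh$ has no field section.
\end{prop}

\begin{proof}
Suppose that $S=U/U'$ is one. Dividing by the largest definable subspace of $U'$, we may assume that $U'\sub U$ are external subspaces of a section of $\CM$, and that $U'$ contains no nonzero definable subspace. The same is then true of $U'\times U'$.

There is an unbounded external set $\Gamma\sub S^2$ that meets each of its nontrivial translates in at most one point. In the complex case, take a parabola. In the real case, take the graph of a pole over a ray on which it is strictly convex or strictly concave. Let $Y\sub U^2$ be the preimage of $\Gamma$.

Call a $*$-definable $Z\sub Y^*$ \emph{large} if its image in $\Gamma^*$ is not short. Large sets exist by Fact \ref{fact:ext}(3). Take one of least dimension, defined over $A$. By compactness, there is $a\in Z$ such that every $A$-definable subset of $Z$ containing $a$ is large. In particular, $a$ is not short over $A$. By Proposition \ref{prop:stab}, $\Stab(\tp(a/A))$ contains a minimal nonzero external subspace $L$.

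Since $a+L\sub Y^*$, the choice of $\Gamma$ forces $L\sub U'\times U'$. So $L$ is not definable, and Lemma \ref{lem:min}(b) applies to it. The set $Z^\circ$ contains $a$, so it is large. The set $\partial Z^\circ\sub Y^*$ has smaller dimension, so it is not large.

Choose $b,b'\in Z^\circ$ whose images in $\Gamma^*$ are distinct and lie outside the image of $\partial Z^\circ$. The fibers of $Z^\circ$ over these two images are invariant under $L^*$. Now
\[
Z_1=Z^\circ\cap(Z^\circ+b-b')
\]
contains $b$, and by the choice of $\Gamma$ it lies in a single fiber. So it is the intersection of the first fiber with a translate of the second, and is invariant under $L^*$. Its stabilizer is a nonzero $*$-definable subspace of $(U'\times U')^*$. By transfer, this is a contradiction.
\end{proof}

\subsection{Definable subsets of sections}

\begin{prop}\label{prop:gen}
Assume in addition that every external subspace is definable. Let $\CM_0$ be the reduct generated by the definable sets of the three forms in Theorem \ref{thm:structure}. Then every definable subset $X$ of a section $W$ is definable in $\CM_0$.
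\end{prop}

\begin{proof}
For nonempty $X$, let $\lambda(X)$ be the largest dimension of a real subspace $H$ such that $X^*$ contains a coset $b+H$, with $b\in W^*$. We use lexicographic induction on $(\dim W,\dim X,\lambda(X))$. By compactness, it suffices to find, for each $a\in X^*$, an $\CM_0$-definable $X'\sub X$ with $a\in X'^*$.

If $a$ is short over $\emptyset$, take a bounded $X'$. Otherwise, by Proposition \ref{prop:stab}, $\Stab(\tp(a))$ contains a minimal nonzero external subspace $L$, which is definable. We follow the two cases of Lemma \ref{lem:min}.

\smallskip
\noindent\emph{Case (a).} Let $Y$ be the union of the cosets of $L$ in which $X$ has bounded complement. It is definable, since these are the cosets $Q$ with $(X\cap Q)-(X\cap Q)=L$. It comes from $W/L$, so it is $\CM_0$-definable by induction. Since $a+L\sub X^*$, we have $a\in Y^*$.

Put $X''=Y\setminus X$, so that $\dim X''\le\dim Y\le\dim X$. Suppose that $b+H\sub X''^*$. Since $X''^*$ meets each coset of $L^*$ in a short set, $H\cap L=0$. By saturation, $b+l+H+L\sub X^*$ for some sufficiently large $l\in L^*$. Thus $X''$ is empty or $\lambda(X'')<\lambda(X)$. By induction, $X'=Y\setminus X''$ is $\CM_0$-definable.

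\smallskip
\noindent\emph{Case (b).} By transfer, some definable family contains segments $[0,t]w$ with $t$ arbitrarily large. For an $\CR$-definable set, convexity is equivalent to closure under midpoints, which is a first-order condition in $\CM$. The union of those members which are convex subsets of $L$, contain $0$ and omit $-w/2$ is bounded on one side and contains a ray. By \cite[Lemma 2.3]{AP} the order on $L$ is definable. It is given by a half-space, so it is definable in $\CM_0$.

Take $X'=X^\circ$, which contains $a$ in $\CM^*$. The sets $E^-$ and $E^+$ of left and right endpoints of its intervals have dimension less than $\dim X$. The set of cosets of $L$ contained in $X$ is a subset of $W/L$. All three sets are $\CM_0$-definable by induction. A point $x\notin E^-\cup E^+$ lies in $X^\circ$ exactly when its coset lies in $X$, or the nearest endpoint below $x$ is in $E^-$, or the nearest endpoint above $x$ is in $E^+$. So $X^\circ$ is $\CM_0$-definable.
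\end{proof}

\subsection{A comment on lexicographic orders}\label{sec:lex}
Here $\CM$ is again arbitrary.

\begin{prop}\label{prop:lex}
Suppose that some external subspace is not definable. Then some section has a definable convex subset $C$, of dimension at least $2$, on which the relation $y-x\in C$ is a lexicographic order. Moreover, no bounded definable subset of $V$ has interior.
\end{prop}

\begin{proof}
Divide by the largest definable subspace of the given one. We obtain a minimal external subspace $L$ that is not definable. By Lemma \ref{lem:min}, $L=\R w$, and some definable family contains arbitrarily long segments $[0,t]w$. Keep only the members $C$ which are convex and satisfy
\[
w\in C,\qquad C\cap-C=\{0\},\qquad C-C=C\cup-C.
\]
The cone spanned by such a $C$ is the positive cone of a vector space order on its span, and every such order is lexicographic. If all members were one-dimensional, their union would be a ray and $L$ would be definable. So some member has dimension at least $2$.

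If a bounded definable subset of $V$ has interior, then each section has a bounded definable neighborhood $N$ of $0$. We can then also require $C\cap N\sub[0,m]w$, for a suitable integer $m$. This forces $C\sub L$, and makes $L$ definable.
\end{proof}

For example, let $\CM=\la\R^2;+,<_{lex}\ra$. This is a divisible ordered abelian group, so it has no nontrivial proper definable subgroup. The vertical axis is nevertheless external. All definable subspaces are given by rational matrices, and there is no definable half-space. So the definable sets of the three forms in Theorem \ref{thm:structure} generate a reduct of $\mathcal C_{bd}$. As we show below, every subset of the plane definable in $\mathcal C_{bd}$ is bounded or co-bounded. The positive cone is neither. Thus $\CM^\dagger$ cannot be replaced by $\CM$ in Theorem \ref{thm:structure}.

\section{Conclusion: The proofs of Theorems \ref{thm:main}, \ref{thm:ten} and \ref{thm:structure}}

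\begin{proof}[Proof of Theorem \ref{thm:structure}]
The structure $\CM^\dagger$ lies between $\CM$ and $\Sh$. By Fact \ref{fact:ext}(2), it has the same external sets as $\CM$, so all its external subspaces are definable. By Proposition \ref{prop:descent}, it has no field section. Now apply Proposition \ref{prop:gen} to $\CM^\dagger$. The last assertion follows from Proposition \ref{prop:lex}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The generators in Theorem \ref{thm:structure} are semibounded, so (2) holds whenever (1) fails. Conversely, in linear coordinates, a field section of either kind gives a pole. By Fact \ref{fact:pole}, (1) excludes (2).
\end{proof}

The next corollary shows that the strongly bounded structures of \cite{AP} are the typical irreducible case in higher dimensions.

\begin{cor}\label{cor:irr}
Suppose that $\dim V\ge2$ and that $V$ has no nontrivial proper external subspace. Then every definable subset of $V$ is bounded or co-bounded. Moreover, either $\CM$ is interdefinable with a field $\la V;+,\cdot\ra\cong\C$, or it is generated by $+$, its definable endomorphisms, and its bounded definable subsets of powers of $V$.
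\end{cor}

\begin{proof}
The first assertion is Lemma \ref{lem:min}(a). In $\Sh$ the space $V^k$ is semisimple, so every external subspace of it is a sum of minimal ones of dimension $\dim V$. These are definable by Lemma \ref{lem:min}. By semisimplicity again, definable subspaces are given by matrices of definable endomorphisms, and have definable complements. So every section is definably isomorphic to a power of $V$. In particular, no section is a line and no half-space is definable.

If there is no field section, apply Theorem \ref{thm:structure}. Otherwise $V$ itself is a complex field section. A proper expansion of the field $\C$ that is definable in $\CR$ defines the real line \cite{Ma,PS2}. So $\CM$ is the pure field.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ten}]
Let $\CM$ be a semialgebraic expansion of $\mathcal C_{lin}$.

\smallskip
\noindent\emph{Case 1: Some real line is external.} By Lemma \ref{lem:min}, the line or a segment of it is definable. In the second case, multiplication by $i$ gives a definable square, so the line is definable by Proposition \ref{prop:lex}. Hence $\R$ and the real and imaginary parts are definable. So $\CM$ is determined by the structure it induces on $\R$, which is one of the six in \cite[Theorem 1.2]{AP}.

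\smallskip
\noindent\emph{Case 2: No line is external.} The definable endomorphisms form a division algebra containing $\Lambda_\C$, so they are exactly $\Lambda_\C$. By Corollary \ref{cor:irr}, $\CM$ is $\mathcal C_{alg}$, or it is generated over $\mathcal C_{lin}$ by bounded sets. Assume the latter. If all these sets are finite, we have $\mathcal C_{lin}$. Otherwise, by Lemmas \ref{lem:st}(1) and \ref{lem:arc}, there is an arc $I\sub\C$.

We claim that a segment, and hence $[0,1]$, is definable. If $I$ contains no segment, shrink it to a small strictly convex arc. Identify $I+iI$ with $I^2$. The translates of $I$ then give a two-dimensional normal family of curves in the o-minimal structure induced on $I$. By the trichotomy theorem \cite{PS1}, a real closed field is definable on a subarc $J$. By \cite[Corollary 2.4]{Pet93}, all semialgebraic subsets of $J+iJ$ are definable, and these include a segment.

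With $[0,1]$ and $\Lambda_\C$ we can define every bounded semilinear set. If all bounded definable sets are semilinear, we therefore have $\mathcal C^*_{lin}$. If not, the structure induced on $[-1,1]$ is not semilinear. The proof of \cite[Theorem 3.2]{AP}, which takes place in that interval, shows that all bounded semialgebraic sets are definable. This gives $\mathcal C_{bd}$.

\smallskip
It remains to distinguish the ten structures. The six in Case 1 induce different structures on $\R$. The structures $\mathcal C_{lin}$ and $\mathcal C_{alg}$ are strongly minimal, and only the first is 1-based. The other two are unstable, and only $\mathcal C^*_{lin}$ is semilinear.

Finally, $\mathcal C_{bd}$ does not define $\R$. We argue as in \cite[Lemma 5.2]{AP}. In the monster model, choose a $\C$-linear complement to the finite elements which contains an infinite element of $\R^*$. The map that fixes the finite elements and multiplies this complement by $i$ is an automorphism of the extension of $\mathcal C_{bd}$. It fixes all standard points but does not preserve $\R^*$. In particular $\mathcal C_{bd}$ falls under Case 2, so Corollary \ref{cor:irr} applies to it, as asserted in Section \ref{sec:lex}.
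\end{proof}

\section{Appendix: The proof of Proposition \ref{prop:fr}}

We keep the notation introduced before Proposition \ref{prop:fr}. The plan is to intersect $D$ with a family of sets through a frontier point, and then to perturb so as to gain an intersection point.

We use induction on $\rk D$. By compactness, it suffices to show that $\rk(x)<\rk D$ for each $x\in\Fr(D^*)$. Suppose that $\rk(x)\ge\rk D$. By induction, $x$ is not in the closure of the extension of any definable subset of $D$ of smaller rank. So by saturation, every neighborhood of $x$ contains points of $D^*$ of rank $\rk D$.

These properties persist if we replace $D$ by $D\times X^j$, and append to $x$ a tuple from $X^*$ that is $\CR$-generic over $x$. So we may assume that $\rk D=kr$, with $k\ge1$.

Put $N=2r+1$. Consider tuples $t=(t_{hij})$ of elements of $S^*$, where $h\le k$, $i\le m$ and $j\le N$, and let $t_h$ be the block with first index $h$. For $y\in(S^*)^m$, say that $z\in(S^*)^k$ is a \emph{value of $y$ at $t$}, with \emph{witness} $v=(v_{hij})$, if
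\[
(y_i+t_{hij},v_{hij})\in G^*\ \text{ for all }h,i,j,\qquad z_h=\sum_{i,j}v_{hij}\ \text{ for all }h.
\]
Let $C(t,z)$ be the set of pairs $(y,v)$ such that $y\in D^*$ and $v$ witnesses that $z$ is a value of $y$ at $t$. The set of all such $(y,v,t,z)$ has rank at most that of the space of pairs $(t,z)$. So for generic $(t,z)$, the set $C(t,z)$ has a fixed finite size $n_0$.

\begin{claim}\label{cl:pair}
Suppose that $y\ne y'$ have a common value at $t$, with witnesses $v,v'$. Put $\delta_h=mNr-\rk(t_h/yy')$. Then $\delta_h\ge r$. If $\delta_h=r$, then every entry of $t_h$ is generic over $yy'$, and there is a set $J$ of $r$ pairs $(i,j)$ such that
\[
t_J=(t_{hij})_{(i,j)\in J}\quad\text{and}\quad\sigma=\sum_{(i,j)\in J}(v_{hij}-v'_{hij})
\]
are each generic over $yy'$.
\end{claim}

\begin{proof}
Assume $\delta_h\le r$. Fix $i$ with $y_i\ne y_i'$, and any entry $t_0$ of $t_h$. List the entries of $t_h$, starting with $t_0$. At most $r$ of them fail to be generic over $yy'$ and their predecessors. As $N=2r+1$, there is a set $J$ of $r$ pairs $(i,j)$, with this $i$, such that $t_J$ is generic over $yy't_0$.

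By $(**)$, the summands of $\sigma$ are independent and non-algebraic over $yy't_0$. So $\sigma$ is generic over $yy't_0$, by Lemma \ref{lem:sum}. Let $t'$ consist of the entries of $t_h$ outside $J$. Then $\sigma\in\acl(yy't_J)$, and since the two values agree, also $\sigma\in\acl(yy't')$. Hence $\rk(t_J/yy't')\le r^2-r$. Since $t_0$ is an entry of $t'$, we obtain
\[
\delta_h\ge r+\big(r-\rk(t_0/yy')\big).\qedhere
\]
\end{proof}

\begin{claim}\label{cl:gen}
If $\rk(y)\ge kr$, $t$ is generic over $y$, and $z$ is a value of $y$ at $t$, then $(t,z)$ is generic.
\end{claim}

\begin{proof}
We need $\rk(z/t)\ge kr$. As $z\in\acl(yt)$, we have $\rk(y/tz)=\rk(y)-\rk(z/t)$, which settles the case $y\in\acl(tz)$. Otherwise let $y'\ne y$ be an independent copy of $y$ over $tz$. Then
\[
\rk(yy't)=2\rk(y)+\rk(t)-\rk(z/t).
\]
By Claim \ref{cl:pair}, $\rk(yy't)\le2\rk(y)+\rk(t)-kr$.
\end{proof}

Now fix $t$ that is $\CR$-generic over $x$, and a value $z$ of $x$ at $t$, with witness $v^0$. By Claim \ref{cl:gen}, $|C(t,z)|=n_0$. Each $x_i+t_{hij}$ is $\CR$-generic. So the branches of $G$ through $v^0$ give a $C^1$ map $\Phi^0$ near $(x,t)$, such that $\Phi^0(x',t')$ is a value of $x'$ at $t'$ and $\Phi^0(x,t)=z$.

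\begin{claim}\label{cl:persist}
Let $(y,v)\in C(t,z)$. For every $z'$ sufficiently close to $z$, the set $C(t,z')$ has a point close to $(y,v)$.
\end{claim}

\begin{proof}
We have $y\ne x$, because $x\notin D^*$. Also $y\in\acl(tz)\sub\acl(xt)$. Applying Claim \ref{cl:pair} to $y$ and $x$, we get
\[
kr\ge\rk(y/x)=\rk(t/x)-\rk(t/xy)\ge\sum_h\delta_h\ge kr.
\]
So $\delta_h=r$ for all $h$. Since $t$ is coherent over $x$, the point $y$ is $\CR$-generic in $D$, and $t$ is coherent over $xy$. Hence all the tuples shown to be generic in Claim \ref{cl:pair} are $\CR$-generic over $xy$. In particular, $D^*$ is a $C^1$ manifold near $y$, and each $y_i+t_{hij}$ is $\CR$-generic. The branches of $G$ through $v$ give a $C^1$ map $\Phi$, defined near $(y,t)$ for first argument in $D^*$, with $\Phi(y,t)=z$.

Write $y=\eta(t)$, where $\eta$ is $\CR^*$-definable over $x$. By genericity of $t$, the map $\eta$ is $C^1$ near $t$, takes values in $D^*$, and satisfies $\Phi(\eta(t'),t')=\Phi^0(x,t')$. Differentiating gives
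\[
\partial_y\Phi\circ d\eta=-\,\partial_t\big(\Phi(y,\cdot)-\Phi^0(x,\cdot)\big).
\]
The $h$-th component of $\Phi(y,\cdot)-\Phi^0(x,\cdot)$ depends only on $t_h$. As a function of $t_J$ it equals $\sigma$, up to a constant. Since $t_J$ and $\sigma$ are both $\CR$-generic over $xy$, its derivative is onto. So the right side is onto, and hence so is $\partial_y\Phi$. Thus $\Phi(\cdot,t)$ is open at $y$.
\end{proof}

By Claim \ref{cl:persist}, there is $\rho>0$ such that for each $x'\in D^*$ with $|x'-x|<\rho$, the set $C(t,\Phi^0(x',t))$ has at least $n_0+1$ points. It has one near each point of $C(t,z)$, and one more near $(x,v^0)$.

Decreasing $\rho$, we may assume that $t$ is $\CR$-generic over $x\rho$. Choose $x'\in D^*$ of rank $kr$ with $|x'-x|<\rho$. Replacing it by an $\CR^*$-conjugate over $x\rho$, we may assume that it is $\CR$-independent of $t$ over $x\rho$. Then $t$ is generic over $x'$, so by Claim \ref{cl:gen} the set $C(t,\Phi^0(x',t))$ has exactly $n_0$ points. This contradiction completes the proof.\qed

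\end{document}
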